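\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Pin}{\Psi^{\mathrm{in}}}

\begin{document}

\title{Bloch dynamics of an interacting pair in lattices with long range hoppings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two bosons with an on-site interaction $U$ on a tilted lattice whose hoppings have unlimited range. Without the interaction, every wave packet revives after one Bloch period. For hoppings that fall off with the distance $\alpha$ as $\alpha^{-a}$, $a>1$, we determine the long time behavior of the second moment of the position for every $U$ and every nonzero force. It either stays bounded or grows with time as $\tau^{1/(2a+2)}$, although the spectrum is always pure point. Growth is confined to a discrete set of critical couplings, which is infinite whenever the hoppings do not sum to zero. The prefactor is obtained in terms of the overlap of the initial state with a threshold resonance. For hoppings that are only bounded by such a power, including all finite range models, a pair launched from one site keeps a bounded width for all $U$ outside a discrete set. All results are proved without any expansion in the hoppings or the interaction.
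\end{abstract}

\maketitle

\section{Introduction}

A constant force does not carry a lattice particle away, but makes it oscillate \cite{Bloch,Zener}. The reason is the equidistant Wannier-Stark spectrum \cite{Wannier}, whose eigenstates and propagator are known explicitly for nearest neighbor hopping \cite{Fukuyama}. Stockhofe and Schmelcher \cite{SS} extended this solution to any finite set of long range hoppings. They obtained the first two moments of the position for general wave packets, and with them the crossover from Bloch breathing to Bloch oscillations. Their particles do not interact, and they name the inclusion of an on-site interaction as a direction for further work.

For one particle, the confinement has since proved to be robust. Moments stay bounded for algebraically decaying hoppings in the presence of small \cite{SunWang} and even arbitrary \cite{Aloisio} bounded potentials. Interactions are more delicate. They double the Bloch frequency of a bound pair \cite{Dias,Khomeriki,Preiss}, and mean field studies find subdiffusion \cite{Kolovsky}. The closest rigorous work is that of De Roeck, Hannani, Lerose and Vandenbosch \cite{DHLV}, who prove pure point spectrum for any finite number of particles with nearest neighbor hopping and a decaying pair potential. Pure point spectrum need not imply bounded moments \cite{dRJLS}, and the abstract of the December 2026 version of Ref.~\cite{DHLV} reports a two-particle example of dynamical delocalization. The mere possibility that a pair spreads in a tilted lattice is therefore due to them. On a half-line, where particles cannot move far in opposite directions, confinement at all times has been proved for fermions \cite{Shang}. We are not aware of a criterion for spreading, or of a growth law, in the tilted Hubbard model on the full line.

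In the present work we obtain both for two particles and algebraic hoppings. This extends the moment analysis of Ref.~\cite{SS} to infinite hopping range and to interactions of any strength. We identify the couplings at which the width can diverge, prove that there are infinitely many, and compute the asymptotics including the prefactor. For general hoppings, including those of Ref.~\cite{SS}, we prove localization of on-site pairs outside a discrete set of couplings. The method adapts the Birman-Schwinger approach to threshold resonances, familiar from the work of Jensen and Kato \cite{JensenKato}. Here the threshold is an accumulation point of eigenvalues rather than the edge of a continuum.

Sec.~\ref{s2} defines the model, and Sec.~\ref{s3} collects the equation of motion and the non-interacting limit. The threshold resonances are constructed in Sec.~\ref{s4}. Sec.~\ref{s5} gives the results on the dynamics, and Sec.~\ref{s6} concludes. The longer proofs are in the appendices.

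\section{Interacting lattice model}
\label{s2}

We consider the Bose-Hubbard Hamiltonian
\begin{equation}
\hat H=\sum_{l\in\mathbb Z}\Big[-\sum_{\alpha=1}^\infty t_\alpha\big(\hat a_l^\dagger\hat a_{l+\alpha}+\hat a_{l+\alpha}^\dagger\hat a_l\big)+Fl\,\hat n_l+\frac U2\hat n_l(\hat n_l-1)\Big]
\end{equation}
with real $t_\alpha$ and $U$, and $F>0$. Fix $a>1$. We speak of \emph{general hoppings} if
\begin{equation}
t_\alpha=O(\alpha^{-a}),\label{gen}
\end{equation}
and of \emph{algebraic hoppings} if
\begin{equation}
t_\alpha=J\alpha^{-a}+O(\alpha^{-a-2}),\qquad J\neq0.\label{alg}
\end{equation}
Throughout, we abbreviate
\begin{equation}
b=a+1,\qquad \nu=\frac1{2b},\qquad \kappa=2^{-a}J,\qquad \mu=2\sum_{\alpha\ge1}t_\alpha .
\end{equation}

Condition (\ref{alg}) leaves any finite number of hoppings free. It also covers the helix lattice of Ref.~\cite{SS} if the hopping is a power of the Euclidean distance, because the squared distance to the $\alpha$-th neighbor on a helix is a multiple of $\alpha^2$ plus a bounded term. In that case $\mu\ne0$. The exponent $a=3$, together with a tunable on-site interaction, arises for local phonons in chains of equidistant trapped ions \cite{Porras}.

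\section{Equation of motion and non-interacting limit}
\label{s3}

A state of two bosons is a symmetric function $\Psi_{l,l'}$. It evolves according to
\begin{equation}
\ii\partial_\tau\Psi=H\Psi,\qquad H=H_0+U\Pi^\dagger\Pi,\qquad H_0=h_1+h_2,\qquad(\Pi\Psi)_l=\Psi_{l,l},
\end{equation}
where $h_i$ is the single particle Hamiltonian acting on coordinate $i$. The same equation governs two fermions in a spin singlet. We set $F=1$ except in the final formulas; the force is restored by $(t_\alpha,U,\tau)\to(t_\alpha/F,U/F,F\tau)$.

We put $t_{-\alpha}=t_\alpha$, $t_0=0$, and write $\br{x}=1+|x|$ for real $x$. The symbol $\lesssim$ hides constants that depend only on the model and the initial state. We freely use the Schur test for boundedness of a matrix, and the convolution bound
\begin{equation}
\sum_j\br{j}^{-p}\br{n-j}^{-q}\lesssim\br{n}^{-q},\qquad p>1,\quad0\le q\le p.\label{conv}
\end{equation}

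The Wannier-Stark state of energy $w\in\mathbb Z$ is $\chi_{l-w}$, where, as in Ref.~\cite{SS},
\begin{equation}
\sum_n\chi_ne^{-\ii kn}=\exp\sum_{n\ne0}\frac{t_n}{n}e^{-\ii kn}.\label{ws}
\end{equation}
No cutoff is needed here. The right-hand side has modulus one, so the translates of the real sequence $\chi$ form an orthonormal basis. Differentiation gives the eigenvalue equation $n\chi_n=\sum_jt_{n-j}\chi_j$. Expanding the exponential with Eq.~(\ref{conv}), and using the eigenvalue equation for the last two sums, we find
\begin{equation}
|\chi_n|\lesssim\br{n}^{-b},\qquad\sum_n\chi_n=1,\qquad\sum_nn\chi_n=\mu,\qquad\sum_nn\chi_n^2=0.\label{chi}
\end{equation}
For $U=0$ all energies are integers, and the motion has period $2\pi$.

We admit any normalized initial state with
\begin{equation}
|\Pin_{l,l'}|\lesssim\br{l}^{-b}\br{l'}^{-b},\label{init}
\end{equation}
which includes finitely supported and Gaussian packets. By Eq.~(\ref{conv}), its coefficients in the Wannier-Stark product basis $|w_1,w_2\rangle$ obey the same bound. Our observable is the second moment $\langle X^2\rangle_\tau=\|X_1\Psi(\tau)\|^2$, where $X_i$ is the position of particle $i$.

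The operators $h_i-X_i$ and $H-H_0$ are bounded, which has three consequences for every $U$. First, $\Pi(H_0-\ii)^{-1}$ is compact. By Weyl's theorem the essential spectrum of $H$ is $\mathbb Z$, so the spectrum is countable and pure point, as in Ref.~\cite{DHLV}. Second, $\|(X_1+X_2)\Psi(\tau)\|$ is bounded, because $\|H\Psi(\tau)\|$ is conserved. The center of mass is thus always confined. Third,
\begin{equation}
\langle X^2\rangle_\tau^{1/2}=\|r\Psi(\tau)\|+O(1),\qquad r=\tfrac12(h_1-h_2).\label{xr}
\end{equation}
Any spreading must come from the relative Wannier-Stark label $r=(w_1-w_2)/2$.

\section{Wannier-Stark shells and threshold resonances}
\label{s4}

The states with $w_1+w_2=m$ span an infinitely degenerate eigenspace of $H_0$, which we call shell $m$. The translation $T$ of both particles by one site obeys $HT=T(H+2)$ and maps shell $m$ to shell $m+2$. It therefore suffices to treat $m=0$ and $m=1$.

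Fix $m$, let $P$ project on the shell, and put $H_m=H-m$. A state in the shell is an even sequence $\psi_r$, $r\in\mathbb Z+m/2$. We label the doubly occupied sites by $y=l-m/2$ and define
\begin{equation}
M=\Pi P\br{r}^b,\qquad M_{yr}=\chi_{y-r}\chi_{y+r}\br{r}^b,\qquad G=\Pi\,\frac{1-P}{H_0-m}\,\Pi^\dagger .
\end{equation}
For general hoppings, $M$ is bounded and $G$ is compact (appendix \ref{aA}). Let $Q$ project on $\ker M^\dagger$ and set
\begin{equation}
C_m=QGQ,\qquad\mathcal E=\{-1/\lambda:\ \lambda\ne0\text{ is an eigenvalue of }C_0\text{ or }C_1\}.\label{exc}
\end{equation}
Since $C_m$ is compact and self-adjoint with norm at most one, $\mathcal E$ has finitely many points in each bounded interval and none in $(-1,1)$.

Now let $U\neq0$. Write the shell part of a wave function as $\psi_r=\br{r}^b\eta_r$, and put $f=U\Pi\Psi$. Outside the shell, the equation $H_m\Psi=0$ gives $(1-P)\Psi=-(H_0-m)^{-1}(1-P)\Pi^\dagger f$. What remains is
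\begin{equation}
M^\dagger f=0,\qquad U^{-1}f+Gf=M\eta.\label{thr}
\end{equation}
We call $\Psi$ a \emph{threshold solution} if Eq.~(\ref{thr}) holds with square summable $f$ and $\eta$. It need not be normalizable itself.

For algebraic hoppings, appendix \ref{aA} shows that
\begin{equation}
M^\dagger M-\kappa^2\ \text{ is compact}.\label{fred}
\end{equation}
Hence $M$ has finite-dimensional kernel and its range is $\ker Q$. A sequence $f\ne0$ then belongs to a threshold solution exactly if $C_mf=-f/U$, and the threshold solutions form a finite-dimensional space. The same appendix determines their tails:
\begin{equation}
\psi_r=c+O(\br{r}^{-1}),\qquad c=\frac{4^a}{U}\sum_yf_y;\qquad\quad\psi_r=O(\br{r}^{-2})\ \text{ if }c=0.\label{tail}
\end{equation}
The solutions with $c=0$ are thus precisely the eigenfunctions in $\ker H_m$. A solution with $c\neq0$ is flat at large separations, whatever the value of $a$.

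We call $U$ \emph{critical} for shell $m$ if a solution with $c\ne0$ exists. The \emph{threshold resonance} $\Psi_*^{(m)}$ is then the unique solution with $c=1$ that is orthogonal to $\ker H_m$; these overlaps converge by Eq.~(\ref{tail}). Otherwise we set $\Psi_*^{(m)}=0$. All critical couplings lie in $\mathcal E$. Appendix \ref{aB} proves that they do occur: \emph{if $\mu\ne0$, infinitely many values of $U$ are critical for shell $1$.}

\section{Bloch dynamics of pair wave packets}
\label{s5}

We can now state the results on the dynamics. For algebraic hoppings, define the total overlap of the initial state with the resonances and their translates,
\begin{equation}
S=\sum_{m=0,1}\sum_{j\in\mathbb Z}\big|\langle\Psi_*^{(m)},T^j\Pin\rangle\big|^2 .
\end{equation}
It is finite, and it vanishes unless $U$ is critical. The following statements are proved in appendices \ref{aC} and \ref{aD}, for all $U\neq0$ and all initial states (\ref{init}).

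(i) \emph{For general hoppings, $\sup_\tau\langle X^2\rangle_\tau<\infty$ if $U/F\notin\mathcal E$ and $\Pin$ is supported on doubly occupied sites.}

(ii) \emph{For algebraic hoppings, $\sup_\tau\langle X^2\rangle_\tau<\infty$ if $S=0$.}

(iii) \emph{For algebraic hoppings and $S>0$, as $\tau\to\infty$,}
\begin{equation}
\langle X^2\rangle_\tau=\big[\gamma(\nu)S+o(1)\big]\left(\frac{|U|J^2\tau}{4^aF^2}\right)^{\nu},\qquad\nu=\frac1{2a+2},\label{main}
\end{equation}
\emph{where}
\begin{equation}
\gamma(\nu)=\frac{\pi}{2\,\Gamma(1+\nu)^2\,\Gamma(1-\nu)^3\,\Gamma(2\nu)\sin(3\pi\nu/2)}.\label{gamma}
\end{equation}

Statements (ii) and (iii) exhaust all cases for algebraic hoppings. Eq.~(\ref{main}) is a true limit, with no time average or choice of subsequence. Since the center of mass is confined, the variance obeys the same law. For dipolar hoppings the exponent is $1/8$.

Consider first the single site excitation $\Pin_{l,l'}=\delta_{l,0}\delta_{l',0}$, which for $U=0$ performs Bloch breathing. Its overlaps with a resonance have moduli $|f_y/U|$. By Eq.~(\ref{tail}) they cannot all vanish. \emph{Its width therefore diverges if and only if $U$ is critical.} For $t_\alpha=J\alpha^{-a}$, this happens at infinitely many couplings for every $a>1$, $J\ne0$ and $F>0$.

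Next take the Gaussian packets of Ref.~\cite{SS}, $\Pin_{l,l'}\propto e^{-(l^2+l'^2)/(2\sigma)}$. A resonance is a bounded function of $(l,l')$, so each overlap is analytic in $\sigma>0$ and tends to its single site value as $\sigma\to0$. At a critical coupling, $S>0$ for all widths $\sigma$ outside an at most discrete set. The spreading thus affects the whole crossover from breathing to oscillation.

In the opposite case of a non-critical coupling, all states (\ref{init}) keep a bounded width. This includes the entire range $|U|<F$. The bound is not uniform in $U$: by Fatou's lemma at fixed $\tau$, $\sup_\tau\langle X^2\rangle_\tau$ diverges as $U$ approaches a critical value with $S>0$.

The exponent has a simple interpretation, which guides the proof. Two particles with label $r$ have an interaction energy of about $U\kappa^2|r|^{-2b}$. After a time $\tau$, this energy is resolved up to $|r|\sim R=\tau^\nu$. The flat resonance, cut off at $R$, has a squared norm of order $R$, so the initial state has a weight of order $S/R$ in it. This small weight contributes $R^2\cdot S/R$ to the second moment. As the weight tends to zero, there is no conflict with pure point spectrum. The exact profile of this expanding tail is given in Eq.~(\ref{profile}).

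\section{Brief summary and perspectives}
\label{s6}

We have determined the long time behavior of the width of a Hubbard pair in a tilted lattice with algebraic hoppings. It is bounded except at a discrete set of couplings, where a flat threshold resonance produces the power law (\ref{main}). For general hoppings, on-site pairs have bounded width outside the discrete set (\ref{exc}).

Several questions remain. We have characterized the critical couplings through explicit compact operators, but have not computed their values. For finite range hoppings, statement (i) leaves open the couplings in $\mathcal E$ and initially separated particles. For three or more particles, every splitting into clusters produces thresholds of its own, and our argument does not apply as it stands.

\appendix

\section{Tails of the threshold solutions}
\label{aA}

\emph{Kernel bounds.} For general hoppings, Eq.~(\ref{chi}) gives $|M_{yr}|\lesssim\br{y-r}^{-b}+\br{y+r}^{-b}$, so $M$ is bounded. Furthermore,
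\begin{equation}
G_{y,y+j}=\sum_{n_1+n_2\ne2y}\frac{\chi_{n_1}\chi_{n_2}\chi_{n_1+j}\chi_{n_2+j}}{2y-n_1-n_2},\qquad|G_{y,y+j}|\lesssim\br{y}^{-1}\br{j}^{-a-b}.\label{G}
\end{equation}
The bound follows from $|2y-n_1-n_2|^{-1}\lesssim(\br{n_1}+\br{n_2})/\br{y}$ and Eq.~(\ref{conv}), and holds with absolute values inside the sum. Thus $G$ is compact and maps $\ell^2$ to $\ell^1$.

We say that a sequence has \emph{order} $s$ if it is $O(\br{\cdot}^{-s})$. Then $G$ raises the order by one for $0\le s\le b+1$. In the rest of this appendix the hoppings are algebraic.

\emph{Wannier-Stark tails.} We claim that, as $|n|\to\infty$,
\begin{equation}
\chi_n=J\sgn(n)|n-\mu|^{-b}+o(|n|^{-b-1}),\qquad\frac{\chi_{n+1}}{\chi_n}=1-\frac bn+O(n^{-2}).\label{chias}
\end{equation}
Split the sum in $n\chi_n=\sum_jt_{n-j}\chi_j$ into the regions $|j|\le|n|/2$, $|n-j|<|n|/2$, and the rest. Since $\sum_j|j\chi_j|<\infty$, the first region gives $J|n|^{-a}[1+a\mu/n+o(1/n)]$. The second gives $O(|n|^{-b})$, and the third $O(|n|^{-2a})=o(|n|^{-b})$. Hence $\chi_n\sim J|n|^{-a}/n$. By dominated convergence the second region then gives $[\mu+o(1)]\chi_n$, which proves the first claim.

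With $\nabla$ the forward difference, we have
\[
(n+1)\nabla\chi_n+\chi_n=\sum_j\nabla t_{n-j}\chi_j,\qquad\nabla t_n=-aJ|n|^{-a}/n+O(|n|^{-b-1}).
\]
Eq.~(\ref{conv}) first yields $\nabla\chi_n=O(|n|^{-b-1})$. Now split the sum as before. The first region gives $-aJ|n|^{-a}/n+O(|n|^{-b-1})$. The second is $O(|n|^{-b-1})$ after summation by parts, the boundary terms being $O(|n|^{-a-b})$. The third is $O(|n|^{1-2b})$. So $(n+1)\nabla\chi_n=-b\chi_n+O(|n|^{-b-1})$, which is the second claim.

For $|y|<|r|/2$ and large $|r|$, Eq.~(\ref{chias}) gives $M_{y+1,r}/M_{yr}=1+O(\br{y}/r^2)$. Multiplying these ratios,
\begin{equation}
M_{yr}=p_r\big[1+O(\br{y}^2/r^2)\big],\qquad p_r=-J^2|r|^{-b}\big[1+O(1/|r|)\big].\label{inner}
\end{equation}

\emph{Near and far parts.} Write $M=M_{\rm n}+M_{\rm f}$, where $M_{\rm n}$ keeps the entries with $|r|/2\le|y|\le2|r|$. Both $M_{\rm n}$ and $M_{\rm n}^\dagger$ are bounded on $\ell^1$ and $\ell^2$ and preserve every order. The entries of $M_{\rm f}$ are $\lesssim\br{r}^b(\br{y}+\br{r})^{-2b}$. Thus $M_{\rm f}$ is Hilbert-Schmidt. It maps a sequence of order $s\in[0,b+1]$ to $O(\br{y}^{1-b-s}\log(1+\br{y}))$, and so raises the order by one, since $b>2$.

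If $y$ and $r$ have equal signs and comparable size, then $\chi_{y+r}\br{r}^b=\frac\kappa2\sgn y+O(\br{y-r}/\br{y})$. The kernel $M_{yr}$ is even in $r$. For even $\eta$ and any $f$, both bounded by one, we therefore have
\begin{align*}
(M_{\rm n}\eta)_y&=\kappa\sgn(y)\sum_r\chi_{y-r}\eta_r+O(\br{y}^{-1}),\\
(M_{\rm n}^\dagger f)_r&=\frac\kappa2\sgn(r)\sum_y(\chi_{y-r}-\chi_{y+r})f_y+O(\br{r}^{-1}).
\end{align*}
In composing these, $\sgn y$ can be replaced by $\pm\sgn r$ next to $\chi_{y\mp r}$, at a cost $O(\br{r}^{-a})$. Orthonormality then gives $(M_{\rm n}^\dagger M_{\rm n}\eta)_r=\kappa^2\eta_r+O(\br{r}^{-1})$.

On even sequences, the symmetric matrix $M_{\rm n}^\dagger M_{\rm n}-\kappa^2$ thus has absolute row sums $O(\br{r}^{-1})$. It is compact by the Schur test, which proves Eq.~(\ref{fred}). It only connects labels of comparable size, so it also raises every order by one. Altogether,
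\begin{equation}
\kappa^2\eta=M_{\rm n}^\dagger M\eta+O(\br{r}^{-s-1})\qquad\text{if $\eta$ has order }s\in[0,b+1].\label{param}
\end{equation}

\emph{Proof of Eq.~(\ref{tail}).} Let $\eta$ and $f$ solve Eq.~(\ref{thr}) and have order $s\in[0,b+1]$. This is true at least for $s=0$. Insert $M\eta=f/U+Gf$ and $M_{\rm n}^\dagger f=-M_{\rm f}^\dagger f$ into Eq.~(\ref{param}). The terms with $|y|>2|r|$ in $M_{\rm f}^\dagger f$ are $O(\br{r}^{1-b-s})$, so
\begin{equation}
\kappa^2\eta_r=-\frac1U\sum_{|y|<|r|/2}M_{yr}f_y+O(\br{r}^{-s-1}),\qquad f=UM_{\rm n}\eta+O(\br{y}^{-s-1}).\label{boot}
\end{equation}
The displayed sum has order $\min(s+1,b)$. After finitely many steps, $\eta$ and $f$ have order $b>2$.

By Eq.~(\ref{inner}), the sum now equals $p_r[\sum_yf_y+O(1/|r|)]$. As $J^2/\kappa^2=4^a$, this is the first part of Eq.~(\ref{tail}). If $\sum_yf_y=0$, then $\eta$ and $f$ have order $b+1>3$. The sum is then $O(|r|^{-b-2})$, and one more use of Eq.~(\ref{boot}) gives $\psi_r=O(\br{r}^{-2})$.

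\section{Existence of infinitely many critical couplings}
\label{aB}

Let $m=1$ and $\mu\neq0$. The row sums of $G$ follow from Eqs.~(\ref{G}) and (\ref{chi}):
\begin{equation}
g_y=\sum_n\frac{\chi_n^2}{2(y-n)}=\frac1{2y}+o(y^{-2}).\label{g}
\end{equation}
For $f\in\ell^2$ we have $\sum_y(Gf)_y=\langle g,f\rangle$. Since $r\ne0$ in this shell, orthonormality gives $\sum_yM_{yr}=0$. Hence $\sum_y(M\eta)_y=0$ for all $\eta\in\ell^1$.

We expand $Qg$ in the eigenspaces of $C_1$ within the range of $Q$. The eigenvalue zero does not contribute. Indeed, if $f=Qf$ and $C_1f=0$, then $Gf=M\eta$ for some $\eta\in\ell^2$. As $Gf$ is summable and has order one, two uses of Eq.~(\ref{param}) give $\eta\in\ell^1$, and so $\langle g,f\rangle=0$.

Let $f\ne0$ be the component of $Qg$ belonging to an eigenvalue $-1/U$. It solves Eq.~(\ref{thr}) with $f$ and $\eta$ of order $b$. Summing that equation over $y$ gives
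\[
\sum_yf_y=-U\langle g,f\rangle=-U\|f\|^2\neq0 .
\]
Every eigenvalue that occurs in the expansion therefore yields a critical coupling.

Suppose that only finitely many occur, possibly none. Then $Qg$ has order $b$. Write $g=Qg+M\eta$ with $\eta\in\ell^2$; by Eq.~(\ref{param}), $\eta$ has order one. We test this identity against $\zeta_y=\phi((y-\mu)/R)$ with $R\to\infty$, where $\phi\ge0$ is smooth, even, not zero, and supported in $1\le|x|\le2$. Expand Eq.~(\ref{g}) in powers of $1/(y-\mu)$. The leading term gives a Riemann sum of the smooth odd function $\phi(x)/x$, which decays faster than any power of $R$. Thus
\begin{equation}
\langle\zeta,g\rangle=-\frac{\mu}{2R}\int\frac{\phi(x)}{x^2}\,dx+o(1/R),\qquad\langle\zeta,Qg\rangle=O(R^{1-b})=o(1/R).\label{test}
\end{equation}

It remains to estimate $\langle M^\dagger\zeta,\eta\rangle$. We have $|(M^\dagger\zeta)_r|\lesssim\br{r}^bR^{1-2b}$ for $|r|<R/4$, and $|(M^\dagger\zeta)_r|\lesssim R|r|^{-b}$ for $|r|>8R$. These ranges contribute $O(R^{1-b})$.

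For $R/4\le r\le8R$, consider the terms with $y=r+n>0$ in $\sum_y\chi_{y-r}\chi_{y+r}\zeta_y$. By Eq.~(\ref{chias}) they add up to $\sum_n\chi_nq(n)+o(R^{-b-1})$, where
\[
q(n)=J(2r+n-\mu)^{-b}\,\phi_+\big((r+n-\mu)/R\big)
\]
and $\phi_+$ is the part of $\phi$ on the positive axis. The first order Taylor expansion of $q$ at $\mu$ has a remainder $O(R^{-b-1})|n-\mu|\min(1,|n-\mu|/R)$. Eq.~(\ref{chi}) and dominated convergence give
\[
\sum_n\chi_nq(n)=J(2r)^{-b}\phi(r/R)+o(R^{-b-1}).
\]
In the same way, the terms with $y=-r+n<0$ give $-J(2r)^{-b}\phi(-r/R)+o(R^{-b-1})$. The leading terms cancel, so $(M^\dagger\zeta)_r=o(1/R)$ uniformly in this range. Since $\eta$ has order one, $\langle M^\dagger\zeta,\eta\rangle=o(1/R)$. This contradicts Eq.~(\ref{test}).

\section{Bounds on the second moment}
\label{aC}

\subsection{Reduction to two spectral estimates}

Define $\Lambda$ on $\ell^2(\mathbb Z)$ by $\Lambda\delta_j=T^j\Pin$. By Eq.~(\ref{init}) and the Schur test, $\Lambda$ and $\br{r}^bP\Lambda$ are bounded. Also, $\br{r}^{5/4}P\Lambda$ is Hilbert-Schmidt. Translating every shell to $m=0$ or $m=1$ gives
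\begin{equation}
\|r\Psi(\tau)\|^2=\sum_{m=0,1}\big\||r|Pe^{-\ii\tau H_m}\Lambda\big\|_\HS^2 .\label{hs}
\end{equation}

Fix $m$. For small $\epsilon>0$ put $R=\epsilon^{-\nu}$, so that $\epsilon=R^{-2b}$. Let $E_\epsilon$ be the spectral projection on $0<|H_m|\le\epsilon$, and let $E_0$ project on $\ker H_m$. Put $v_j=\langle T^j\Pin,\Psi_*\rangle$ for statements (ii) and (iii), and $v=0$ for statement (i). We will prove that $v\in\ell^2$ and that, for all $\epsilon$ up to some $\epsilon_0<1$,
\begin{gather}
\|\br{r}^bP(E_\epsilon-E_{\epsilon/2})\|\lesssim R^b,\label{E1}\\
\Lambda^\dagger\Psi=cv+\Lambda^\dagger\Psi_0+O(R^{-b})\quad\text{in $\ell^2$, for unit vectors }\Psi=E_\epsilon\Psi.\label{E2}
\end{gather}
Here $c$ and $\Psi_0$ depend linearly on $\Psi$, with $|c|\lesssim R^{-1/2}$ and $\|\Psi_0\|\lesssim R^{-3/2}$, and $\Psi_0$ lies in a fixed finite-dimensional space.

Assume this for the moment, and let $1_I$ project on a set $I$ of indices $j$. Then
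\begin{equation}
\|E_\epsilon\Lambda1_I\|_\HS\lesssim\|1_Iv\|R^{-1/2}+R^{-4/3}.\label{weight}
\end{equation}
For the columns $|j|\le R^{4/3}$ this follows from Eq.~(\ref{E2}), whose last term contributes $O(R^{2/3-b})$. For the others, $\|E_\epsilon T^j\Pin\|^2$ is at most the spectral weight of $\Pin$ within $\epsilon$ of the energy $m-2j$. These windows are disjoint, and their total weight is $\lesssim R^{-8/3}\|H\Pin\|^2$.

Let $\theta\in\{1,5/4\}$, and let $\vartheta$ be a function with $|\vartheta(E)|\le\min(2,\tau|E|)$. We claim that
\begin{equation}
\|\br{r}^\theta P\vartheta(H_m)\Lambda1_I\|_\HS\lesssim1+\|1_Iv\|\,\tau^{\nu(\theta-1/2)}.\label{master}
\end{equation}
The energies $|H_m|>\epsilon_0$ contribute $O(1)$. This is because $\br{r}^bPH_m=UM^\dagger\Pi$ is bounded, while $(1+|H_m|)^{-1}\Lambda$ is Hilbert-Schmidt, the sum $\sum_j\br{E+2j}^{-2}$ being bounded in $E$. Split the other energies into blocks with $\epsilon=2^{-k}\epsilon_0$. By H\"older's inequality, Eq.~(\ref{E1}) also holds with $\theta$ in place of $b$. The blocks therefore contribute at most a constant times
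\[
\sum_\epsilon\min(1,\tau\epsilon)\,R^\theta\big(\|1_Iv\|R^{-1/2}+R^{-4/3}\big).
\]
Summing the geometric series proves Eq.~(\ref{master}). With $\vartheta(E)=e^{-\ii\tau E}-1$ and $v=0$, statements (i) and (ii) follow from Eqs.~(\ref{xr}) and (\ref{hs}).

\subsection{General hoppings}

Assume the hypotheses of (i). The operators $Z_\epsilon=(1+\ii U\Pi P\Pi^\dagger/\epsilon)^{-1}$ have norm at most one and converge strongly to $Q$. As $G$ is compact,
\[
Z_\epsilon\big[1+U\Pi(H_0-m-\ii\epsilon)^{-1}\Pi^\dagger\big]=1+UZ_\epsilon G+O(\epsilon)\longrightarrow1+UQG
\]
in norm. The limit is invertible, since $QG$ and $QGQ$ have the same nonzero spectrum. So the inverse of the square bracket stays bounded. By the resolvent identity, this inverse equals $1-U\Pi(H_m-\ii\epsilon)^{-1}\Pi^\dagger$. Its imaginary part gives $\epsilon\|(H_m-\ii\epsilon)^{-1}\Pi^\dagger\|^2\lesssim1$, and hence $\|\Pi E_\epsilon\|\lesssim R^{-b}$.

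Now $\br{r}^bPH_m=UM^\dagger\Pi$ implies Eq.~(\ref{E1}). Since $\Lambda=\Pi^\dagger\Pi\Lambda$, Eq.~(\ref{E2}) holds with $c=0$ and $\Psi_0=0$.

\subsection{Algebraic hoppings}

Put $d=U\kappa^2$. Let $D$ be the diagonal operator equal to $d\br{r}^{-2b}$ on the shell and to $H_0-m$ outside it, and let $\varsigma=\sgn D$. The operator $Y=\Pi|D|^{-1/2}$ equals $M/|d|^{1/2}$ on the shell. Outside the shell it is compact, by Eq.~(\ref{G}) with absolute denominators. Thus, on the domain of $H$,
\begin{equation}
H_m=|D|^{1/2}L|D|^{1/2},\qquad L=\varsigma(1-P)+UY^\dagger Y=\varsigma+K,\label{L}
\end{equation}
where $K$ is self-adjoint and, by Eq.~(\ref{fred}), compact. In particular, $\|\xi\|\lesssim\|L\xi\|$ for $\xi\perp\ker L$.

Setting $f=UY\xi$ and $\eta=P\xi/|d|^{1/2}$ shows that $\ker L$ consists of the vectors $|D|^{1/2}\Psi$ with $\Psi$ a threshold solution. We write $\xi_*=|D|^{1/2}\Psi_*$. Since $|D|^{-1/2}\Lambda$ is bounded, $v=(|D|^{-1/2}\Lambda)^\dagger\xi_*$ is square summable.

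The central estimate is the following. \emph{If $\epsilon$ is small, $\|\Psi\|\le1$ and $\|H_m\Psi\|\le\epsilon$, then}
\begin{equation}
\Psi=c\Psi_*+\Psi_0+|D|^{-1/2}\xi,\qquad|c|\lesssim R^{-1/2},\quad\|\xi\|\lesssim R^{-b},\quad\|\Psi_0-E_0\Psi\|\lesssim R^{-3/2},\label{key}
\end{equation}
\emph{with $\Psi_0\in\ker H_m$ and $\xi\perp\ker L$.} We set $c=0$ if $\Psi_*=0$.

To prove it, project $|D|^{1/2}\Psi$ on $\ker L$ and its complement. This defines $c$, $\Psi_0$ and $\xi$ linearly. Since $D-H_m$ is bounded, $|c|+\|\Psi_0\|\lesssim1$. Let $P_>$ project on the shell states with $|r|>R$. From $L\xi=|D|^{-1/2}H_m\Psi$ we get $\|(1-P_>)L\xi\|\lesssim R^b\epsilon=R^{-b}$. Also,
\[
\|P_>L\xi\|\le\|P_>\xi\|+\|P_>K\|\,\|\xi\|,\qquad
\|P_>\xi\|=\|P_>|D|^{1/2}(\Psi-\Psi_0-c\Psi_*)\|\lesssim R^{-b}(1+|c|R^{1/2}).
\]
Compactness gives $\|P_>K\|\to0$, and therefore
\[
\|\xi\|\lesssim R^{-b}(1+|c|R^{1/2}).
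\]
Next restrict the decomposition to the shell states with $|r|\le\delta R$. The resonance tends to one, so for large $\delta R$, with constants independent of $\delta$,
\[
|c|(\delta R)^{1/2}\lesssim1+(\delta R)^b\|\xi\|\lesssim1+\delta^b(1+|c|R^{1/2}).
\]
Fixing $\delta$ small enough proves the bounds on $c$ and $\xi$.

Finally, pair the decomposition with $(1-P_>)\Phi$ for a unit vector $\Phi\in\ker H_m$. By Eq.~(\ref{tail}) and $\langle\Phi,\Psi_*\rangle=0$,
\[
\|P_>\Phi\|\lesssim R^{-3/2},\qquad|\langle(1-P_>)\Phi,\Psi_*\rangle|\lesssim R^{-1},\qquad\||D|^{-1/2}(1-P_>)\Phi\|\lesssim R^{b-3/2}.
\]
Hence $|\langle\Phi,\Psi-\Psi_0\rangle|\lesssim R^{-3/2}$, which completes the proof of Eq.~(\ref{key}).

Applying $\Lambda^\dagger$ to Eq.~(\ref{key}) gives Eq.~(\ref{E2}). For a unit vector $\Phi$ in the range of $E_\epsilon-E_{\epsilon/2}$, use Eq.~(\ref{key}) with $\Psi=\frac\epsilon2H_m^{-1}\Phi$. Then $\||D|^{-1/2}\Phi\|=\frac2\epsilon\|L\xi\|\lesssim R^b$, which proves Eq.~(\ref{E1}).

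\section{Long time asymptotics}
\label{aD}

Let $U$ be critical for shell $m$; a non-critical shell contributes $O(1)$ to Eq.~(\ref{hs}). By Eq.~(\ref{master}), the columns $|j|>n$ contribute at most $O(1)+O(\tau^\nu)\sum_{|j|>n}|v_j|^2$. It is therefore enough to treat one column $\Phi=T^j\Pin$. With $\beta=\langle\Psi_*,\Phi\rangle$, we must show that
\begin{equation}
\tau^{-\nu}\big\||r|Pe^{-\ii\tau H_m}\Phi\big\|^2\longrightarrow\gamma(\nu)|d|^\nu|\beta|^2.\label{goal}
\end{equation}

\subsection{The resolvent near threshold}

Put $z=\ii\epsilon$ and $R=\epsilon^{-\nu}$, and introduce the time average
\[
A_\epsilon=\epsilon\int_0^\infty e^{-\epsilon\tau-\ii\tau H_m}d\tau=-z(H_m-z)^{-1}.
\]
The cut-off resonance $\Omega=D(D-z)^{-1}\Psi_*$ lies in the domain of $H$. By Eq.~(\ref{tail}) and a Riemann sum,
\begin{equation}
N=\langle\Psi_*,\Omega\rangle=[N_0+o(1)]R,\qquad N_0=\int_{-\infty}^\infty\frac{d\rho}{1-\ii|\rho|^{2b}/d}=\frac{2\pi\nu}{\sin\pi\nu}(\ii d)^\nu,\label{N}
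\end{equation}
with the principal branch of the power.

Let $\omega=z(D-z)^{-1}\xi_*$. Then $|D|^{1/2}\Omega=\xi_*+\omega$ and $z|D|^{-1/2}\Omega=\varsigma\omega$. Eq.~(\ref{L}) and $K\xi_*=-\varsigma\xi_*$ give
\[
\Theta:=(H_m-z)\Omega=|D|^{1/2}K\omega,\qquad\langle\Psi_*,\Theta\rangle=-zN.
\]
On the shell $|\omega_r|\lesssim\br{r}^{-b}\min(1,\epsilon\br{r}^{2b})$, and outside it $\omega$ has norm $O(\epsilon)$. So $R^{b-1/2}\omega$ is bounded and tends to zero in each component. Compactness yields $\|K\omega\|=o(R^{1/2-b})$.

Now set $\Phi'=\Phi+\beta\Theta/(zN)$. Since $\|E_0\Omega\|\lesssim1$ by Eq.~(\ref{tail}),
\[
\langle\Psi_*,\Phi'\rangle=0,\qquad\||D|^{-1/2}\Phi'\|=o(R^{b-1/2}),\qquad E_0\Phi'=E_0\Phi+O(1/R).
\]
For a unit vector $\Xi\perp\ker H_m$, apply Eq.~(\ref{key}) to $\Psi=A_\epsilon^\dagger\Xi$. Uniformly in $\Xi$,
\[
\langle\Xi,A_\epsilon\Phi'\rangle=\langle\Psi_0,E_0\Phi'\rangle+\langle\xi,|D|^{-1/2}\Phi'\rangle=o(R^{-1/2}).
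\]
As $A_\epsilon\Phi'=A_\epsilon\Phi-\beta\Omega/N$, the vector $W=A_\epsilon\Phi-E_0\Phi-\beta\Omega/N$ has norm $o(R^{-1/2})$.

We also have $\|\br{r}^{5/4}PW\|\lesssim R^{3/4}$. For $(A_\epsilon-1)\Phi$ this is Eq.~(\ref{master}) with $\tau=1/\epsilon$, and for the other terms it follows from Eqs.~(\ref{init}) and (\ref{tail}). H\"older's inequality then gives
\begin{equation}
\big\||r|P(A_\epsilon\Phi-\beta\Omega/N)\big\|=o(R^{1/2}).\label{abel}
\end{equation}

\subsection{Removing the time average}

For $s\ge0$, define $u_\tau(s)\in L^2(\mathbb R,d\rho)$ as the step function equal to $|r|(Pe^{-\ii s\tau H_m}\Phi)_r$ on $r\le\rho\tau^\nu<r+1$. The left-hand side of Eq.~(\ref{goal}) is $\|u_\tau(1)\|^2$. Eq.~(\ref{master}) gives
\begin{equation}
\|u_\tau(0)\|\lesssim\tau^{-\nu/2},\qquad\|u_\tau(s)-u_\tau(s')\|\lesssim\tau^{-\nu/2}+|s-s'|^{\nu/2}.\label{equi}
\end{equation}
Put $x=d|\rho|^{-2b}$ and use Eqs.~(\ref{N}) and (\ref{abel}) with $\epsilon=\lambda/\tau$. By dominated convergence, for every $\lambda>0$,
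\[
\int_0^\infty e^{-\lambda s}u_\tau(s)\,ds\longrightarrow\frac{\beta|\rho|}{N_0}\,\frac{\ii x\,\lambda^{\nu-1}}{\lambda+\ii x}\qquad\text{in }L^2 .
\]
The limit is the Laplace transform of
\begin{equation}
u(s)(\rho)=\frac{\beta|\rho|}{N_0\Gamma(1-\nu)}\,\ii x\int_0^se^{-\ii x(s-s')}s'^{-\nu}ds'.\label{profile}
\end{equation}
For $s=1$ the integral is $O(\br{x}^{\nu-1})$, so $u(1)\in L^2$. Moreover $u(s)(\rho)=u(1)(\rho s^{-\nu})$, so $u$ is continuous in $L^2$, with norm proportional to $s^{\nu/2}$.

Let $\phi$ be continuous with compact support in $(0,\infty)$. By the Weierstrass theorem, $e^s\phi(s)$ is a uniform limit of polynomials in $e^{-s}$. Since $\|u_\tau(s)-u(s)\|\lesssim1+s$, the convergence of the Laplace transforms implies $\int\phi\,(u_\tau-u)\,ds\to0$ in $L^2$. Choose $\phi\ge0$ with integral one and shrink its support to $s=1$. Eq.~(\ref{equi}) then shows that $u_\tau(1)\to u(1)$ in $L^2$.

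\subsection{The prefactor}

Changing variables from $\rho$ to $|x|$,
\[
\|u(1)\|^2=\frac{2\nu|\beta|^2|d|^{3\nu}}{|N_0|^2\Gamma(1-\nu)^2}\,\mathcal I(2-3\nu),\qquad
\mathcal I(p)=\int_0^\infty x^{p-1}\Big|\int_0^1e^{\ii xs}s^{-\nu}ds\Big|^2dx .
\]
The function $\mathcal I$ is analytic for $0<\operatorname{Re}p<2-2\nu$. For $0<p<1$, the Fourier transform of $|x|^{p-1}$ and a Beta integral give
\[
\mathcal I(p)=\Gamma(p)\cos\frac{\pi p}2\int_0^1\!\!\int_0^1\frac{(ss')^{-\nu}}{|s-s'|^p}\,ds\,ds'
=\frac{\pi\,\Gamma(1-\nu)}{(2-2\nu-p)\,\Gamma(2-\nu-p)\sin(\pi p/2)}.
\]
By analytic continuation, the last expression remains valid at $p=2-3\nu$. Inserting $|N_0|=2|d|^\nu\Gamma(1+\nu)\Gamma(1-\nu)$ yields Eq.~(\ref{goal}), with $\gamma$ as in Eq.~(\ref{gamma}). Summing over $j$ and $m$, using Eq.~(\ref{xr}) and restoring $F$ proves statement (iii).

\end{document}
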